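\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\overline{\mathcal{D}}}
\newcommand{\ethb}{\bar{\eth}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ric}{\mathsf{Ric}}
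\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Rotating Vaidya spacetimes from CR three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Vaidya's metric, the mass of the Schwarzschild solution decreases in an arbitrary way by emission of null dust. We prove that the Kerr solution has such a counterpart.

Take a rotating Kerr metric and a smooth burst of radiation that reaches every direction. Its total energy, time profile and angular pattern are arbitrary, and no symmetry is assumed. Once the burst is spread over a long enough time, there is an exact algebraically special solution of the Einstein equations with aligned pure radiation that emits it, a small fraction of the energy being carried by gravitational waves. The solution has non-negative energy density and a smooth complete null infinity. It converges exponentially to the given Kerr metric in the future and to another one in the past. In particular, any Kerr metric with non-zero spin can radiate into any other with larger Kerr parameter and smaller angular momentum.

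The unknown is a CR function on $\R\times S^2$. The Levi form changes sign, and the linearised field equation is solved without any gain of derivatives. The main analytic result is an estimate for this equation that holds across the Levi-degenerate locus in Sobolev spaces of all orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This article brings together two classical solutions of Einstein's equations. The first is Vaidya's metric \cite{Vaidya},
\begin{align}\label{eq:Vaidya}
g&=r^2g_{S^2}-2\,\dd U\,\dd r-\Big(1-\frac{2m(U)}{r}\Big)\dd U^2\,, & \Ric&=-\frac{2m'(U)}{r^2}\,\dd U\otimes\dd U\,.
\end{align}
Its mass is an arbitrary non-increasing function of retarded time, and the energy is carried away by \emph{pure radiation}, also called null dust. It is the standard exact model of a radiating body and, with time reversed, of an accreting black hole. The second is Kerr's metric \cite{Kerr63}, which rotates but does not radiate. Both are algebraically special, and both are built on a non-shearing congruence of null geodesics. In Kerr's case the congruence twists.

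A common generalisation has been sought for more than fifty years. Murenbeeld and Trollope \cite{MT} treated slow rotation approximately. Making the mass in Kerr's metric a function of time, as Carmeli and Kaye did \cite{CK}, produces extra stresses that violate the null energy condition \cite{DT}. Explicit twisting pure radiation metrics were found by Kramer, Vaidya and Patel, Herlt and others; see \cite{VP,Herlt,Ivanov} and \cite[Chapters 30 and 32]{SKMHH}. These are special solutions. We know of none that is regular on the whole sphere of directions and leads from one rotating Kerr metric to another, and of no existence theorem for such a solution.

The local theory is much better understood, thanks to Cauchy--Riemann (CR) geometry. The leaf space of a non-shearing congruence is a CR three-manifold, and the field equations descend to it. For pure radiation metrics of Petrov type II or D they force it to be locally embeddable \cite{LNT,HLN}. Taghavi-Chabert \cite{TC} describes these metrics invariantly as perturbations of Fefferman spaces, identifies their conformal infinity with a copy of the CR manifold, and raises the converse question of solving the equations over an embeddable CR manifold. For local lifts of smooth embeddable structures, see Ganji \cite{Ganji}. Asymptotic properties of algebraically special metrics are studied in \cite{Mason,NT,KNSS,CT}.

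A rotating Vaidya metric requires three things that the local theory does not address. The equations must be solved on all of $\R\times S^2$. The energy density must be non-negative. And the CR structure is not everywhere contact, since Kerr's twist changes sign at the equator. Our main result, Theorem \ref{thm:main}, may be summarised as follows.

\begin{thm*}
Fix a Kerr metric of positive mass and non-zero spin. Let $\Phi_0\geq0$ be a smooth compactly supported function on $\R\times S^2$ with $\int\Phi_0(\tau,x)\,\dd\tau>0$ for every $x\in S^2$. For every sufficiently small $\eps>0$ there is a smooth algebraically special metric $g$ on $\R_U\times(0,\infty)_r\times S^2$, with smooth null infinity $\R\times S^2$, such that
\begin{align*}
\Ric&=\frac{2\Phi}{r^2+\Sigma^2}\,\lambda\otimes\lambda\,, & \Phi(U,x)&=\eps\,(1-e(x))\,\Phi_0(\eps U,x)\geq0\,.
\end{align*}
Here $\lambda$ is the repeated principal null one-form, $\Sigma$ is its twist, and $e=O(\eps)$ is the fraction of the energy emitted in the direction $x$ that is carried by gravitational waves. The metric converges exponentially to the given Kerr metric as $U\to+\infty$, and to another rotating Kerr metric as $U\to-\infty$.
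\end{thm*}

The total energy of the burst does not depend on $\eps$, so the mass, spin and velocity may change by large amounts. For $\Phi_0=-m'(\tau)$ we obtain a rotating version of \eqref{eq:Vaidya} with a free smooth mass function. A general $\Phi_0$ gives a rotating version of Kinnersley's photon rocket \cite{Kinnersley}. Corollary \ref{cor:connect} shows that the Kerr metric with parameters $(m_-,a_-)$ can radiate into the one with parameters $(m_+,a_+)$ whenever
\begin{align*}
0<a_-<a_+\qquad\text{and}\qquad 0<m_+a_+<m_-a_-\,.
\end{align*}
The solutions are exact, but they are not given in closed form, and we do not treat rapid bursts or a cosmological constant. Outside the support of $\Phi$ they are Ricci-flat, and we claim only that they are asymptotic to Kerr there.

The paper is organised as follows. Section \ref{sec:radiation} recalls the reduced field equations and expresses them through one CR function, as in \cite{LNT,KNSS}. In Section \ref{sec:formal} we solve them to all orders in $\eps$ and find the law of evolution of the spin.

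Section \ref{sec:estimates} is the core of the article. The linearised operator has the form $\gamma v_u+\D^2(p\,\ol{\D^2v})+\cdots$, where $\D$ is the tangential Cauchy--Riemann operator and $|p|=1$. When $p$ is close to $1$, a linear version of the mass-loss formula controls $\D^2v$. However, each differentiation of the equation rotates $p$, so this positivity is lost at high orders. We recover it with a multiplier that is CR to high order along the twist-free locus, and show that all resulting errors are compact. We use Kohn's splitting into positive and negative frequencies \cite{Kohn} and compactness estimates in the sense of Kohn and Nirenberg \cite{KN}. The multiplier is in the spirit of the vector field method of Boas and Straube \cite{BS}.

In Section \ref{sec:inverse} we invert the linearised operator with a polynomial loss in $\eps$. Section \ref{sec:existence} proves the main theorem and its consequences. Appendix \ref{app:NM} contains the Nash--Moser iteration.

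\section{Pure radiation metrics and CR functions}\label{sec:radiation}

We first fix notation and state the classical reduction of the field equations. We then identify the Kerr metrics among their solutions and linearise.

\subsection{Preliminaries}
Points of the unit sphere $S^2\subset\R^3$ are denoted by $x$, and $\av{f}$ is the mean of $f$ over $S^2$. In a stereographic coordinate the round metric is $2P^{-2}\dd\zeta\,\dd\bar\zeta$, with $P=1+\frac12\zeta\bar\zeta$. On functions of spin weight $j$,
\begin{align*}
\eth f&=P^{1-j}\partial_\zeta(P^jf)\,, & \ethb f&=P^{1+j}\partial_{\bar\zeta}(P^{-j}f)\,.
\end{align*}
On scalars, $\eth^2\ethb^2=\frac14\Delta(\Delta+2)$. The kernel of this operator, and of $\eth^2$ and $\ethb^2$, is the complex span $\mc{Y}$ of $1,x_1,x_2,x_3$. Let $\Pi$ be the orthogonal projection onto $\mc{Y}$.

We identify the real subspace $\mc{Y}_\R$ with Minkowski space by writing $K=K^0-\vec K\cdot x$. The positive elements form the open future cone. For these we put $|K|^2=(K^0)^2-|\vec K|^2$, and integration gives
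\begin{align}\label{eq:momentum}
\av{K^{-3}(1,x)}=|K|^{-4}(K^0,\vec K)\,.
\end{align}
The right-hand side defines a diffeomorphism of the open future cone.

\subsection{The reduced equations}
Let $\mc{M}=\R\times S^2$, with coordinate $U$ on the first factor. Given functions $L$ of spin weight $1$ and $\Psi$ of spin weight $0$ on $\mc{M}$, set
\begin{gather*}
\D=\eth-L\partial_U\,,\qquad \Sigma=\Im\Db L\,,\qquad \sigma=\D^2U=-\D L\,,\\
N=\sigma_U\,,\qquad \mu=\Psi-\D^2\bar\sigma\,.
\end{gather*}
On $\mc{M}\times(0,\infty)_r$ consider the Lorentzian metric
\begin{equation}\label{eq:metric}
\begin{gathered}
g=2(r^2+\Sigma^2)P^{-2}\dd\zeta\,\dd\bar\zeta-2\lambda\big(\dd r+2\Re(\mathsf{W}P^{-1}\dd\zeta)+\mathsf{H}\lambda\big)\,,\\
\lambda=\dd U+2\Re(LP^{-1}\dd\zeta)\,,\qquad \mathsf{W}=-(r+\ii\Sigma)L_U+\ii\D\Sigma\,,\\
\mathsf{H}=\tfrac12-\Re\D\bar L_U-\Re\frac{\Psi}{r+\ii\Sigma}\,.
\end{gathered}
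\end{equation}
All terms are globally defined on the sphere. The following result is classical. It is found in \cite[Chapters 27, 29 and 30]{SKMHH}, here specialised to the round $P$, with $\Psi$ written there as $m+\ii M$; see also \cite{Kerr07,NT,KNSS}.

\begin{thm}\label{thm:reduced}
Suppose that
\begin{align}\label{eq:reduced}
\D\Psi&=3L_U\Psi\,, & \Im\mu&=0\,.
\end{align}
Then the metric \eqref{eq:metric} satisfies
\begin{align}\label{eq:Ricci}
\Ric&=\frac{2\Phi}{r^2+\Sigma^2}\,\lambda\otimes\lambda\,, & \Phi&=-\mu_U-|N|^2\,.
\end{align}
The field $\partial_r$ generates a non-shearing congruence of null geodesics, which twists where $\Sigma\neq0$. It is a repeated principal null direction, and the Petrov type is II or D where $\Psi\neq0$.
\end{thm}

Since $\mathsf{W}$ is affine in $r$ and $\mathsf{H}$ is smooth in $1/r$, the metric $r^{-2}g$ extends smoothly and non-degenerately to $1/r=0$. The boundary is a null hypersurface, a copy of $\mc{M}$, on which $U$ is a Bondi time. Up to normalisation, $\sigma$, $N$ and $\mu$ are the Bondi shear, news and mass aspect \cite{KNSS}. The four-momentum is $\av{\mu\,(1,x)}$.

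The operator $\D$ defines a CR structure on $\mc{M}$ whose Levi form is proportional to $\Sigma$. Given a complex function $T$ with $T_U\neq0$, we put
\begin{align}\label{eq:potential}
L&=\eth T/T_U\,, & \Psi&=T_U^3\,.
\end{align}
Then $\D T=0$, so $T$ is a CR function. Differentiating gives $\D T_U=L_UT_U$, and the first equation in \eqref{eq:reduced} holds automatically. From now on $T$ is the only unknown.

\subsection{The Kerr family}
For $m>0$ and $a\in\R^3$, the function $T=m^{1/3}(U+\ii\,a\cdot x)$ gives $\Psi=m$, $\Sigma=-a\cdot x$ and $\sigma=0$. The metric \eqref{eq:metric} is then the Kerr metric of mass $m$ and angular momentum $ma$.

The form \eqref{eq:metric} is preserved by the Bondi--Metzner--Sachs (BMS) transformations. Such a transformation consists of a M\"obius map of $S^2$, which multiplies the round metric by some $k^2$, together with $U'=k(U+h(x))$ and $r'=r/k$, where $h$ is real. The function $T$ transforms as a scalar. The possible functions $1/k$ are the positive elements of $\mc{Y}_\R$ of unit length, and $y\mapsto ky$ acts on $\mc{Y}_\R$ as a Lorentz transformation.

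\begin{lem}\label{lem:Kerr}
Let $K\in\mc{Y}_\R$ be positive, and let $G\in C^\infty(S^2,\C)$ satisfy $\Im G\in\mc{Y}_\R$. Then $T=(U+G)/K$ has
\begin{align*}
\sigma&=-\eth^2G\,, & \mu&=K^{-3}+\eth^2\ethb^2\bar G\,.
\end{align*}
It defines a Kerr metric of mass $|K|^{-3}$, whose Kerr parameter is the length of the component of $\Im G$ orthogonal to $K$. If $\Im G$ is not a multiple of $K$, then $\Sigma$ and $\D\Sigma$ have no common zero.
\end{lem}

\begin{proof}
Apply $\D^2$ to $U=KT-G$ to obtain $\sigma$, and then $\mu$. The BMS transformation with $k=|K|/K$ and $h=\Re G$ gives $T=|K|^{-1}(U'+\ii k\Im G)$. Here $k\Im G$ is a constant plus $a\cdot x'$, and the constant has no effect on \eqref{eq:potential}. In the new frame $\Sigma=-a\cdot x'$, which proves the last claim.
\end{proof}

\subsection{Linearisation}
\begin{lem}\label{lem:lin}
Under a variation $\delta T=T_Uv$,
\begin{align*}
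\delta\sigma&=Nv-\D^2v\,, & \delta\mu&=3\Psi v_U+\mu_Uv+\D^2\big(\ol{\D^2v}+\bar N(v-\bar v)\big)\,.
\end{align*}
\end{lem}

\begin{proof}
We have $\delta L=T_U^{-1}\D(\delta T)=\D v+L_Uv$. It follows that $\delta-v\partial_U$ commutes with $\D$. Applying this to $\sigma=\D^2U$ gives the first formula. Applying it to $\D^2\bar\sigma$ gives
\begin{align*}
\delta(\D^2\bar\sigma)=\D^2(\delta\bar\sigma-\bar Nv)+v(\D^2\bar\sigma)_U\,.
\end{align*}
Finally, $\delta\Psi=3\Psi v_U+\Psi_Uv$.
\end{proof}

\section{Slowly radiating solutions to all orders}\label{sec:formal}

In this section we choose a time coordinate adapted to the recoil of the source, formulate the equation to be solved, and solve it as a power series in $\eps$. Throughout, $m_+>0$, $a_+\in\R^3\setminus\{0\}$, and $\Phi_0$ is as in the introduction.

\subsection{The world line}
Define
\begin{align*}
\mu_0(\tau,x)&=m_++\int_\tau^\infty\Phi_0(\tau',x)\,\dd\tau'\,, & \vartheta(\tau,x)&=\frac{\mu_0(\tau,x)-m_+}{\int_\R\Phi_0(\tau',x)\,\dd\tau'}\,.
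\end{align*}
We look for a curve $\Xi(s)$ in $\mc{Y}_\R$ with positive derivative $K=\Xi_s$ such that
\begin{align}\label{eq:worldline}
\Pi(K^{-3})=\Pi\big(\mu_0(\Xi,\cdot)\big)\,.
\end{align}
Since $\mu_0$ lies between two positive constants, the vector $\av{\mu_0(\Xi,\cdot)(1,x)}$ stays in a compact subset of the open future cone. By \eqref{eq:momentum}, equation \eqref{eq:worldline} is therefore a smooth autonomous differential equation for $\Xi$, along which $K$ is bounded above and below by positive constants. Its solutions are global.

We take a solution that is constant on $S^2$ for large $s$, so that $K=m_+^{-1/3}$ there. After translating $s$, there is $s_1>0$ such that the graph of $\Xi(s)$ lies before the support of $\Phi_0$ for $s\leq0$, and after it for $s\geq s_1$. On each of these half-lines $K$ is independent of $s$.

Introduce a coordinate $u$ on $\mc{M}$ by
\begin{align*}
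U&=\eps^{-1}\Xi(s,x)\,, & s&=\eps u\,,
\end{align*}
so that $\partial_U=K^{-1}\partial_u$. From now on $\eth$ is taken at fixed $u$. Thus
\begin{align}\label{eq:Dnew}
\D&=\eth-\ell\,\partial_u\,, & \ell&=\eth T/T_u\,, & \Psi&=T_u^3K^{-3}\,.
\end{align}
The functions $\Phi_0$, $\mu_0$ and $\vartheta$ are always evaluated at $\tau=\eps U=\Xi(s,x)$. In particular, $\vartheta=1$ for $s\leq0$ and $\vartheta=0$ for $s\geq s_1$.

\subsection{The equation}
Put
\begin{align*}
\mc{I}f=\int_u^\infty f\,\dd u'-\vartheta\int_\R f\,\dd u'=(1-\vartheta)\int_u^\infty f\,\dd u'-\vartheta\int_{-\infty}^uf\,\dd u'\,.
\end{align*}
We shall solve
\begin{align}\label{eq:F}
F(T):=\mu-\mu_0-\mc{I}(K|N|^2)=0\,.
\end{align}

\begin{lem}\label{lem:Phi}
A solution of \eqref{eq:F} satisfies \eqref{eq:reduced}, and \eqref{eq:Ricci} holds with
\begin{align*}
\Phi&=\eps(1-e)\Phi_0\,, & e(x)&=\frac{\int_\R|N|^2\,\dd U}{\int_\R\Phi_0\,\dd\tau}\,.
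\end{align*}
\end{lem}

\begin{proof}
The equation shows that $\mu$ is real. Differentiate it in $U$, using $K\,\dd u=\dd U$ on each line $\R\times\{x\}$.
\end{proof}

Note that $\mc{I}(f_u)=-f$ when $f$ decays at both ends. So if $N$ decays at both ends, Lemma \ref{lem:lin} shows that the variation of $F$ under $\delta T=K^{-1}T_uv$ is
\begin{equation}\label{eq:L}
\begin{aligned}
\mc{L}v={}&\gamma v_u+\mu_Uv+\D^2\big(\ol{\D^2v}+\bar N(v-\bar v)\big)\\
&+2\Re\big(\bar N\delta\sigma+\mc{I}(\bar N_u\delta\sigma)\big)\,,\qquad \gamma=3T_u^3K^{-4}\,,\qquad\delta\sigma=Nv-\D^2v\,.
\end{aligned}
\end{equation}

\subsection{The formal solution}
\begin{prop}\label{prop:formal}
There are smooth functions $G_j(s,x)$, $j\geq0$, with the following properties.
\begin{enumerate}
\item For $s\geq s_1$ we have $G_0=\ii\,a_+\cdot x$ and $G_j=0$ for $j\geq1$. For $s\leq0$ all $G_j$ are independent of $s$, and $G_j\in\mc{Y}$ for $j\geq1$.
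\item The function $y=\Im G_0$ takes values in $\mc{Y}_\R$, is never a multiple of $K$, and satisfies
\begin{align}\label{eq:spin}
\Pi\big(3K^{-4}y_s-\Phi_0y\big)=0\,.
\end{align}
\item For each $n$, the function
\begin{align*}
T^\eps=u+K^{-1}\sum_{j=0}^n\eps^jG_j
\end{align*}
satisfies $F(T^\eps)=O(\eps^{n+1})$ in every $C^k$, and $F(T^\eps)=0$ for $s\notin[0,s_1]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T=u+G/K$, where $G(s,x)$ is independent of $s$ on both half-lines. Then $\D=\eth-\eps\ell\,\partial_s$, with $\ell=\eth(G/K)/(1+\eps(G/K)_s)$. Since $\eth^2\Xi=\eth^2K=0$,
\begin{align*}
\sigma=-\ell\,\eth K-\D(\ell K)=-\eth^2G+O(\eps)\,.
\end{align*}
Moreover $N=\eps\sigma_s/K$, and $\mc{I}=\eps^{-1}\mc{I}_0$, where $\mc{I}_0$ is the same operator with integration in $s$. Hence $F$ has an expansion $\sum\eps^jF_j(G)$, with
\begin{align*}
F_0(G)=K^{-3}+\eth^2\ethb^2\bar G-\mu_0\,.
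\end{align*}
For $s\notin[0,s_1]$ we have $F=F_0$ exactly.

For $Y\in\mc{Y}$, integration by parts gives
\begin{align*}
\av{Y\D^2\bar\sigma}&=\eps\av{\bar\sigma_s(2\ell\,\eth Y+Y\eth\ell)}+O(\eps^2)\\
&=\eps\av{\bar\sigma_s\,\eth^2(YG/K)}+O(\eps^2)=\eps\av{YK^{-1}G\,\eth^2\bar\sigma_s}+O(\eps^2)\,.
\end{align*}
Consequently
\begin{align*}
\Pi F_1(G)=\Pi\Big(3K^{-4}G_s+K^{-1}G\,\partial_s\big(K^{-3}+\eth^2\ethb^2\bar G\big)-\mc{I}_0\big(K^{-1}|\eth^2G_s|^2\big)\Big)\,.
\end{align*}

Now substitute $G=\sum\eps^jG_j$. By \eqref{eq:worldline}, the equation $F_0(G_0)=0$ determines a unique real function $(1-\Pi)G_0$. Since $\partial_s\mu_0=-K\Phi_0$, the equation $\Pi F_1(G_0)=0$ becomes
\begin{align}\label{eq:slowODE}
\Pi\big(3K^{-4}Y_s-\Phi_0Y\big)=\text{a known function}
\end{align}
for $Y=\Pi G_0$, with a real right-hand side. The matrix $\Pi K^{-4}\Pi$ is positive definite on $\mc{Y}$, so this linear equation has a global solution equal to $\ii\,a_+\cdot x$ for $s\geq s_1$. Its imaginary part satisfies \eqref{eq:spin}. Differentiating \eqref{eq:worldline} shows that $K$ also satisfies \eqref{eq:spin}. The solutions $y$ and $K$ are independent at $s_1$, hence everywhere.

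Suppose that $G_0,\dots,G_{j-1}$ are known. The coefficient of $\eps^j$ in $(1-\Pi)F$ determines $(1-\Pi)G_j$. The coefficient of $\eps^{j+1}$ in $\Pi F$ does not contain $G_{j+1}$, and gives an equation \eqref{eq:slowODE} for $\Pi G_j$. We solve it with $\Pi G_j(s_1)=0$. Outside $[0,s_1]$ the known terms in both steps vanish, because $F=F_0$ there on functions independent of $s$. This proves (1) by induction,and (3) follows.
\end{proof}

\section{Estimates across the twist-free locus}\label{sec:estimates}

We now study operators of the form \eqref{eq:L} in their own right. The only geometric assumption is that the Levi form vanishes transversally. The outcome, Proposition \ref{prop:high}, controls all derivatives of a solution up to an error of low frequency in $u$.

\subsection{Preliminaries}
Let $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and inner product of $L^2(\mc{M})$, for the product of $\dd u$ and the round measure. Let $H^k$ be the usual Sobolev spaces and $H^\infty$ their intersection. Put $\Lambda=(1-\partial_u^2)^{1/2}$, and let $W_r$ be the space with norm $\|\varphi\|_r=\|\Lambda^r\varphi\|$.

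An operator acting on each line $\R\times\{x\}$ has \emph{order} $k$ if it maps $W_r$ to $W_{r-k}$. We use the standard pseudodifferential calculus in $u$, with $x$ as a parameter. If a Fourier multiplier has a symbol of order $k$, its commutator with a function has order $k-1$, and so its commutator with $\D$ has order $k$. If the symbol is locally constant outside a compact set, these commutators have arbitrarily negative order. Each such bound involves finitely many derivatives of the functions concerned. The proofs of Lemmata \ref{lem:compact} and \ref{lem:onestep} use a fixed finite number of these bounds, and $k_0$ denotes an absolute integer large enough for all of them.

Given $T$, define $\D$ by \eqref{eq:Dnew}, and put
\begin{align*}
q&=\Im\Db\ell\,, & \Theta&=T_u^{-1}\partial_u\,.
\end{align*}
On each spin weight, $[\D,\Db]=2\ii q\partial_u+\text{const}$. In the setting of Section \ref{sec:formal}, $q=\Sigma/K$. The $L^2$-adjoint of $\D$ is $\D^*=-\Db+\bar\ell_u$. From $\eth T=\ell T_u$ we obtain
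\begin{align}\label{eq:parts}
[\D,\Theta]&=0\,, & \int T_u\,\varphi\,\D\psi&=-\int T_u\,\psi\,\D\varphi\,.
\end{align}
Since $[\D^*,\D]=[\D,\Db]-\D\bar\ell_u$,
\begin{align}\label{eq:Bochner}
\|\D\varphi\|^2=\|\D^*\varphi\|^2+2\Re(\ii q\varphi_u,\varphi)+O(\|\varphi\|^2)\,.
\end{align}

\begin{defn}
Let $A\geq1$ and $0<\eta\leq\frac18$. A pair of complex functions $(T,\gamma)$ on $\mc{M}$ is \emph{$(A,\eta)$-admissible} if $T-u$ and $\gamma$ are bounded with all their derivatives, and
\begin{gather*}
\|T-u\|_{C^{k_0}}+\|\gamma\|_{C^{k_0}}\leq A\,,\qquad|\gamma|\geq A^{-1}\,,\qquad|q|+|\D q|\geq A^{-1}\,,\\
\|T_u-1\|_{C^4}+\|\gamma_u\|_{C^4}\leq\eta\,.
\end{gather*}
\end{defn}

\subsection{A compactness lemma}
In this subsection all objects, including $T$ and $\gamma$, are sequences, whose index we suppress. A sequence belongs to $\mc{O}^r$ if it is bounded in $W_r$ and tends to zero in $W_{r'}$ for one, and hence every, $r'<r$. The $L^2$-pairing of $\mc{O}^r$ with $\mc{O}^{r'}$ tends to zero if $r+r'>0$. A \emph{coefficient} is a sequence of functions with uniform bounds on as many derivatives as its use requires.

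\begin{lem}\label{lem:compact}
Let $(T,\gamma)$ be $(A,\eta)$-admissible, and let $p$ be bounded in $C^{k_0}$ with $|p|=1$. Let $v,z\in H^\infty$ have spin weights $0$ and $-2$, and put $f=\gamma v_u+\D^2z$. Suppose that $v$, $\D^2v$, $z$ and $f$ belong to $\mc{O}^0$. Then:
\begin{enumerate}
\item $\|v\|\leq C_0\|z\|+o(1)$, where $C_0$ depends only on $A$;
\item $\int bv^2\to0$ for every coefficient $b$;
\item there is a coefficient $c$ with $|c-\bar p|\leq\frac14$ such that $\int cT_u(vf-z\D^2v)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: intermediate derivatives.} Suppose that $|q|\leq\delta$ on the support of $\varphi$. Apply \eqref{eq:Bochner} to $\Lambda^r\varphi$. At the cost of a commutator, we may replace $q$ by a smooth truncation that equals $q$ where $|q|\leq\delta$ and is bounded by $2\delta$. This yields
\begin{align}\label{eq:swap}
\|\Db\varphi\|_r\leq\|\D\varphi\|_r+2\sqrt\delta\,\|\varphi\|_{r+1/2}+C_\delta\|\varphi\|_r\,.
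\end{align}
Integration by parts also gives
\begin{align}\label{eq:interp}
\|\D\varphi\|_{r-1/2}^2\leq\|\varphi\|_r\big(\|\Db\D\varphi\|_{r-1}+C\|\D\varphi\|_{r-1}\big)\,.
\end{align}
Taking for $\delta$ a bound on $|q|$, we deduce that
\begin{align*}
\|\D\varphi\|_{r-1/2}+\|\Db\varphi\|_{r-1/2}\leq C\big(\|\varphi\|_r+\|\D^2\varphi\|_{r-1}\big)
\end{align*}
for every $\varphi$. So $\varphi\in\mc{O}^0$ and $\D^2\varphi\in\mc{O}^{-1}$ imply $\D\varphi,\Db\varphi\in\mc{O}^{-1/2}$. This applies to $v$. It also applies to $z$, since $\D^2z=f-\gamma v_u\in\mc{O}^{-1}$.

Now let $\varphi\in\mc{O}^0$ be supported in $\{|q|\leq\delta\}$, with $\|\D^2\varphi\|_{-1}\to0$. Up to terms $o(1)$, the inequalities \eqref{eq:swap} and \eqref{eq:interp} and the formula for $[\D,\Db]$ give, in turn,
\begin{gather*}
\|\D\varphi\|_{-1/2}\leq2\sqrt\delta\|\varphi\|\,,\qquad\|\Db\varphi\|_{-1/2}\leq4\sqrt\delta\|\varphi\|\,,\\
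\|\Db\D\varphi\|_{-1}\leq4\delta\|\varphi\|\,,\qquad\|\D\Db\varphi\|_{-1}\leq6\delta\|\varphi\|\,.
\end{gather*}
One more use of \eqref{eq:swap} gives
\begin{align}\label{eq:small}
\|\Db^2\varphi\|_{-1}\leq14\delta\|\varphi\|+o(1)\,.
\end{align}

\emph{Step 2: $v$ is small near $q=0$.} Let $0\leq\chi\leq1$ be a coefficient supported in $\{|q|\leq\delta\}$, and put $\varphi=\chi^2v/\bar\gamma$. The Leibniz rule gives $\D^2\varphi\in\mc{O}^{-1/2}$, so \eqref{eq:small} applies. With $\Gamma=-\partial_u\Lambda^{-2}$, we have
\begin{align*}
v=\Lambda^{-2}v+\Gamma\gamma^{-1}(f-\D^2z)\,.
\end{align*}
The operators $\Gamma$ and $[\Gamma,\D]$ have order $-1$, and $[\Gamma,\gamma^{-1}]$ has order $-2$. Pairing with $\chi^2v$ and using Step 1, we find
\begin{align*}
\|\chi v\|^2=-(\Gamma\D^2z,\varphi)+o(1)=(\Gamma\D z,\Db\varphi)+o(1)=-(\Gamma z,\Db^2\varphi)+o(1)\,.
\end{align*}
Since $\|\Gamma z\|_1\leq\|z\|$, it follows that
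\begin{align}\label{eq:near}
\|\chi v\|\leq14A\delta\|z\|+o(1)\,.
\end{align}
The choice $\chi=1$ proves (1).

\emph{Step 3: a one-sided gain.} Let $E$ be a Fourier multiplier with smooth symbol equal to $1$ for $\omega\leq-1$ and to $0$ for $\omega\geq1$, such that $E(\omega)+E(-\omega)=1$. Put $q_+=\max(q,0)$. All sequences in this step lie in $\mc{O}^{-2}$. We write $\varphi\in\mc{G}^r$ if $q_+^jE\varphi\in\mc{O}^r$ for some $j$. High powers of $q_+$ are coefficients.

A pseudodifferential operator $\mathsf{A}$ in $u$ of order $k$ maps $\mc{G}^r$ to $\mc{G}^{r-k}$. Indeed, $[E,\mathsf{A}]$ is smoothing. Moreover, for $b=q_+^j$, the operator $b^l\mathsf{A}$ is the sum of an operator of order $k$ composed on the right with $b$, and of the $l$-fold commutator of $\mathsf{A}$ with $b$, which has order $k-l$.

We claim that
\begin{align}\label{eq:gain}
\varphi,\ \D\varphi\in\mc{G}^r\quad\Longrightarrow\quad\varphi\in\mc{G}^{r+1/2}\,.
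\end{align}
Replacing $\varphi$ by $\Lambda^r\varphi$, we may assume that $r=0$. For large $j$, both $\psi=q_+^jE\varphi$ and $\D\psi$ are bounded in $L^2$. With $\psi'=q_+^{1/2}\psi$, identity \eqref{eq:Bochner} gives
\begin{align*}
(\ii\psi'_u,\psi')=\Re(\ii q\psi_u,\psi)\leq C\,.
\end{align*}
The symbol of $\ii\partial_u$ is $-\omega$. The part of $\psi'$ with frequencies $\omega\geq3$ is a smoothing commutator applied to $E\varphi$. Hence $\psi'$ is bounded in $W_{1/2}$, proving \eqref{eq:gain}.

Repeated use of \eqref{eq:gain}, starting from $\D^2v\in\mc{G}^0$, gives $\D v\in\mc{G}^{1/2}$ and $v\in\mc{G}^1$. Therefore $\D^2z=f-\gamma v_u\in\mc{G}^0$, and in the same way $z\in\mc{G}^1$.

Let $(\varphi,\psi)$ be one of the pairs $(v,v)$, $(z,v)$, $(z,\D v)$. The transpose of $E$ for the bilinear pairing is $1-E$. So for any coefficient $b$,
\begin{align*}
\int q_+^jb\,\varphi\psi=\int q_+^jb\,\big(\psi\,E\varphi+\varphi\,E\psi\big)+o(1)\,.
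\end{align*}
For large $j$, the first term pairs $\mc{O}^{-1/2}$ with $\mc{O}^1$, and the second pairs $\mc{O}^0$ with $\mc{O}^{1/2}$. Both tend to zero. The same argument applies to $\max(-q,0)$, with $1-E$ in place of $E$. Thus there is an absolute integer $j$ such that
\begin{align}\label{eq:away}
\int q^jb\,v^2\to0\,,\qquad\int q^jb\,zv\to0\,,\qquad\int q^jb\,z\,\D v\to0\,.
\end{align}

\emph{Step 4: conclusion.} Let $\chi=\chi_0(q/\delta)$, where $\chi_0\in C_c^\infty(-1,1)$ takes values in $[0,1]$ and equals $1$ near $0$. By \eqref{eq:away}, $\int b(1-\chi^2)v^2\to0$. By \eqref{eq:near}, $|\int b\chi^2v^2|\leq C\delta^2+o(1)$. Letting $\delta\to0$ proves (2).

Where $|q|\leq1/(2A)$, the vector field $\D'=(\D q)^{-1}\D$ is defined, and $\D'q=1$. Put
\begin{align*}
c^\flat=\sum_{i=0}^{j+1}\frac{(-q)^i}{i!}\,(\D')^i\bar p\,,\qquad\text{so that}\qquad\D'c^\flat=\frac{(-q)^{j+1}}{(j+1)!}\,(\D')^{j+2}\bar p\,.
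\end{align*}
Let $c=\bar p+\chi(c^\flat-\bar p)$, with $\delta$ fixed so small that $|c-\bar p|\leq\frac14$. Both $\D c$ and $\D^2c$ are products of $q^j$ with coefficients. By \eqref{eq:parts},
\begin{align*}
\int cT_u\,vf=-\frac12\int(cT_u\gamma)_u\,v^2+\int T_uz\big(c\,\D^2v+2\,\D c\,\D v+v\,\D^2c\big)\,.
\end{align*}
Now (3) follows from (2) and \eqref{eq:away}.
\end{proof}

\subsection{The basic estimate}
It is essential in the next statement that $C_1$ does not depend on $B$.

\begin{prop}\label{prop:basic}
For every $A$ there is $C_1$, and for every $B$ there is then $C_B$, with the following property. Let $(T,\gamma)$ be $(A,\eta)$-admissible, let $|p|=1$, and let $\|p\|_{C^{k_0}},\|\beta\|_{C^{k_0}}\leq B$. For $v,z\in H^2$ put
\begin{align*}
f&=\gamma v_u+\D^2z\,, & e_1&=z-p\,\ol{\D^2v}\,, & e_2&=f+\beta v\,.
\end{align*}
Then
\begin{align*}
\|v\|+\|\D^2v\|+\|z\|\leq C_1\big(\|e_1\|+\|e_2\|\big)+C_B\big(\|v\|_{-1}+\|\D^2v\|_{-1}+\|z\|_{-1}+\|f\|_{-1}\big)\,.
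\end{align*}
\end{prop}

\begin{proof}
By density we may take $v,z\in H^\infty$. Choose $C_1>(5+3C_0)^2$, and suppose that for some $B$ no $C_B$ exists. We obtain a sequence for which the left-hand side is $1$, $\|e_1\|+\|e_2\|\leq1/C_1$, and the four $W_{-1}$-norms tend to zero. Lemma \ref{lem:compact} applies and gives
\begin{align*}
\int cpT_u|\D^2v|^2=\int cT_u\big(ve_2-e_1\D^2v\big)+o(1)\,.
\end{align*}
Here $\Re(cpT_u)\geq\frac12$ and $|cT_u|\leq2$. Up to terms $o(1)$, we conclude that $\|\D^2v\|\leq2C_1^{-1/2}$, then that $\|z\|\leq3C_1^{-1/2}$, and then that $\|v\|\leq3C_0C_1^{-1/2}$. The sum is less than $1$, a contradiction.
\end{proof}

By a \emph{pointwise map} we mean a real-linear operator $S\varphi=b\varphi+b'\bar\varphi$, where $b$ and $b'$ are bounded with all derivatives. We write $|S|=\sup(|b|+|b'|)$.

\begin{lem}\label{lem:onestep}
For every $A$ there is $\eta_0>0$ with the following property. Let $(T,\gamma)$ be $(A,\eta_0)$-admissible, let $|p|=1$, and let $S_1,S_2,S_3$ be pointwise maps with $|S_i|\leq\eta_0$. Let $B$ bound the $C^{k_0}$-norms of $p$, $\beta$ and the $S_i$. Suppose that $v$ and $w=\D^2v$ lie in $W_{-1}$, and that
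\begin{align}\label{eq:system}
z&=p\bar w+S_1v+g_1\,, & \gamma v_u+\beta v+\D^2z+S_2v+S_3w&=g_2\,,
\end{align}
with $g_1,g_2\in L^2$. Then $v,w\in L^2$, and
\begin{align*}
\|v\|+\|w\|\leq C_B\big(\|g_1\|+\|g_2\|+\|v\|_{-1}+\|w\|_{-1}\big)\,.
\end{align*}
\end{lem}

\begin{proof}
We use a mollifier that commutes with $\D$. For $0<h\leq1$, the operator $1+h\Theta$ has the inverse
\begin{align*}
J_1\varphi(u)=h^{-1}\int_{-\infty}^u\ee^{(T(u')-T(u))/h}\,T_u(u')\varphi(u')\,\dd u'\,.
\end{align*}
Since $\Re T_u\geq\frac78$, it is bounded on $L^2$ and $W_{\pm1}$ uniformly in $h$. The identity $h\Theta J_1=1-J_1$ shows that $hJ_1:W_{-1}\to L^2$ is also uniformly bounded. Put $J=J_1^3$, and let $\bar J$ be its complex conjugate. The operators $J(h\partial_u)^j$ and $\bar J(h\partial_u)^j$, $j\leq3$, are uniformly bounded on $L^2$. We need three further facts.

First, $[J_1,b]=-hJ_1(\Theta b)J_1$, so $[J,b]:W_{-1}\to L^2$ is uniformly bounded for each coefficient $b$. Secondly,
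\begin{align*}
\ol{J\bar\varphi}-J\varphi=\bar J(J^{-1}-\bar J^{-1})J\varphi\,.
\end{align*}
Thirdly,
\begin{align*}
[J,\gamma\partial_u]\varphi=J[\gamma\partial_u,J^{-1}]J\varphi\,.
\end{align*}
Both $J^{-1}-\bar J^{-1}$ and $[\gamma\partial_u,J^{-1}]$ have the form $\sum_{j\leq3}(h\partial_u)^jb_j$ with $|b_j|\leq C\eta_0$, where $C$ depends only on $A$. So the last two displayed expressions have norm at most $C\eta_0\|J\varphi\|$.

The functions $Jv$ and $Jz$ lie in $W_2$, and $\D^2Jv$ and $\D^2Jz$ lie in $L^2$. The pair $(\D^2,\partial_u^2)$ is an elliptic system, so $Jv,Jz\in H^2$. Apply Proposition \ref{prop:basic} to them. By \eqref{eq:system} and the three facts,
\begin{align*}
\|e_1\|+\|e_2\|\leq C\eta_0\big(\|Jv\|+\|Jw\|\big)+C_B\big(\|g_1\|+\|g_2\|+\|v\|_{-1}+\|w\|_{-1}\big)\,.
\end{align*}
The four $W_{-1}$-norms in that proposition are also bounded by the last term. Choose $\eta_0$ so that $C_1C\eta_0\leq\frac12$, absorb the first term, and let $h\to0$.
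\end{proof}

\subsection{Estimates of all orders}
Consider an operator
\begin{align}\label{eq:class}
\mc{P}v=\gamma v_u+\beta v+\D^2\big(p\,\ol{\D^2v}+R_1v\big)+R_2v+R_3\D^2v\,,\qquad R_i=S_i+V_i\,.
\end{align}
Here $T$, $\gamma$, $\beta$, $p$ and $S_i$ are as in Lemma \ref{lem:onestep}, and $\beta$, $p$ are bounded with all derivatives. Each $V_i$ is a sum of a fixed number of terms $S'\kappa(\kappa\pm\partial_u)^{-1}S''$, where $S'$, $S''$ are pointwise maps and $0<\kappa\leq1$. These terms have order $-1$, uniformly in $\kappa$. Let $B_k$ be one plus the sum of the $C^k$-norms of $T-u$ and of all the other coefficients.

By \eqref{eq:parts}, the transpose $\mc{P}^t$ with respect to the real pairing
\begin{align}\label{eq:pairing}
[\varphi,\psi]=\Re\int T_u\,\varphi\psi
\end{align}
is again of the form \eqref{eq:class}. In it, $\gamma$ is replaced by $-\gamma$, $p$ by $\bar p\,\bar T_u/T_u$, $\beta$ by $\beta-\Theta(T_u\gamma)$, and $(R_1,R_2,R_3)$ by $(R_3^t,R_2^t,R_1^t)$.

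The only term of $\mc{P}v$ with four angular derivatives is $p\,\eth^2\ethb^2\bar v$, and a term with $i$ angular derivatives has order at most $4-i$ in $u$. Ellipticity on $S^2$ and interpolation give
\begin{align}\label{eq:elliptic}
\|\Lambda^rv\|_{H^4}\leq C\big(\|\mc{P}v\|_r+\|v\|_{r+4}\big)\,,\qquad-8\leq r\leq0\,.
\end{align}

\begin{prop}\label{prop:high}
Let $\mc{P}$ be as in \eqref{eq:class}.
\begin{enumerate}
\item If $v\in L^2$ and $\mc{P}v\in H^\infty$, then $v\in H^\infty$.
\item If $B_{k_0+2}\leq B$, then for all $v\in H^\infty$ and $k\geq0$,
\begin{align*}
\|v\|_{H^k}\leq C_{k,B}\Big(\|\mc{P}v\|_{H^k}+B_{k+5}\big(\|\mc{P}v\|+\|v\|_{-4}\big)\Big)\,.
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
Put $w=\D^2v$ and $z=p\bar w+R_1v$.

(1) Ellipticity on $S^2$ gains angular derivatives one at a time, at the cost of finitely many derivatives in $u$. So $v,w\in W_{k-1}$ for some $k\in\Z$. The operator $(1+\Theta)^k$ commutes with $\D$ and has principal symbol $(\ii\omega/T_u)^k$. Applied to $v$, $w$ and $z$, it produces a system \eqref{eq:system} in which $p$ and $\beta$ are replaced by
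\begin{align*}
p_k&=p\,(\bar T_u/T_u)^k\,, & \beta_k&=\beta+k\,\Theta(\gamma T_u)\,.
\end{align*}
The antilinear parts of the $S_i$ are multiplied by $(\bar T_u/T_u)^k$, so $|S_i|$ is unchanged. The remaining terms are $(1+\Theta)^k\mc{P}v$ and operators of order $k-1$ applied to $v$ and $w$, so they lie in $L^2$. Lemma \ref{lem:onestep} gives $v,w\in W_k$. By induction $v$ lies in every $W_k$, and ellipticity on $S^2$ then gives $v\in H^\infty$.

(2) Put $E_k=\|v\|_k+\|w\|_k$. Lemma \ref{lem:onestep} gives $E_0\leq C(\|\mc{P}v\|+E_{-1})$. Interpolate $E_{-1}$ between $E_0$ and $E_{-8}$, and use \eqref{eq:elliptic} with $r=-8$. This yields
\begin{align*}
E_0\leq C\big(\|\mc{P}v\|+\|v\|_{-4}\big)\,.
\end{align*}
For $k\geq1$, apply $\Theta^k$ as in (1). The $C^{k_0}$-norms of $p_k$, $\beta_k$ and the new $S_i$ are bounded in terms of $k$ and $B$. Estimating $g_1$ and $g_2$ by the Leibniz rule, we obtain
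\begin{align*}
E_k\leq C_{k,B}\Big(\|\mc{P}v\|_k+B_{k+2}\|\mc{P}v\|+\sum_{j=0}^{k-1}B_{k-j+2}E_j\Big)\,.
\end{align*}
By interpolation, $B_{k-j+2}E_j\leq C_k(B_3E_{k-1}+B_{k+2}E_0)$, and $E_{k-1}\leq\delta E_k+C_\delta E_0$. Hence
\begin{align*}
E_k\leq C_{k,B}\big(\|\mc{P}v\|_k+B_{k+2}(\|\mc{P}v\|+E_0)\big)\,.
\end{align*}
For $k\geq4$, the argument for \eqref{eq:elliptic}, together with the usual product estimates, gives
\begin{align*}
\|v\|_{H^k}\leq C_{k,B}\big(\|\mc{P}v\|_{H^{k-4}}+\|v\|_k+B_{k+5}\|v\|\big)\,.
\end{align*}
For $k\leq4$, use \eqref{eq:elliptic} with $r=k-4$ and the inequality $\|v\|_{H^k}\leq C\|\Lambda^{k-4}v\|_{H^4}$.
\end{proof}

\section{Inversion of the linearised operator}\label{sec:inverse}

It remains to control low frequencies. There we compare $\mc{L}$ with the linearisation at a single Kerr metric. The latter annihilates the elements of $\mc{Y}$, which generate translations, changes of spin and the addition of constants to $T$. We remove this kernel by a change of unknown.

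\subsection{The frozen operators}
For $s\in\R$, let $\D_s$ be the operator \eqref{eq:Dnew} of the function $u+G_0(s,\cdot)/K(s,\cdot)$, and put
\begin{align*}
\mc{L}_sv=\gamma_sv_u+\D_s^2\,\ol{\D_s^2v}\,,\qquad\gamma_s=3K(s,\cdot)^{-4}\,.
\end{align*}
In this subsection the subscript $s$ is a label. These operators commute with translations in $u$ and form a compact family. By Lemma \ref{lem:Kerr} and Proposition \ref{prop:formal}(2), they are of the form \eqref{eq:class} for one constant $A$. We fix $A$ so that the inequalities defining admissibility hold with room to spare.

Fix an even real function $\varpi\in C_c^\infty(-1,1)$ of integral $1$, and define
\begin{align*}
\mc{J}f=-\Pi\int_u^\infty\varpi*f\,\dd u'\,,\qquad\mathsf{M}_s=\mc{L}_s(1+\mc{J})\,.
\end{align*}
Since $\mc{L}_s$ annihilates the $u$-independent elements of $\mc{Y}$, the expression $\mc{L}_s\mc{J}f$ involves only $\partial_u\mc{J}f=\Pi\varpi*f$ and its derivatives. So $\mathsf{M}_s$ is defined on $H^\infty$ and enlarges supports in $u$ by at most $1$.

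\begin{lem}\label{lem:frozen}
The operator $\mathsf{M}_s$ is invertible on $H^\infty$. Uniformly in $s$,
\begin{align*}
\|\mathsf{M}_s^{-1}f\|_r&\leq C\|f\|_r\quad(r\in\R)\,, & \|\mathsf{M}_s^{-1}f\|_{H^4}&\leq C\|f\|_4\,.
\end{align*}
\end{lem}

\begin{proof}
Take the Fourier transform in $u$ of the pair $(v,\bar v)$. Then $\mc{L}_s$ becomes
\begin{align*}
\mathbf{L}(\omega)=\begin{pmatrix}\ii\omega\gamma_s&b_-^*b_-\\ b_+^*b_+&\ii\omega\gamma_s\end{pmatrix},\qquad b_+=(\eth-\ii\omega\ell)^2\,,\quad b_-=(\ethb-\ii\omega\bar\ell)^2\,,
\end{align*}
where $\ell=\eth(G_0/K)$. This is an elliptic system of index zero on $S^2$. The operator $\mathsf{M}_s$ becomes
\begin{align*}
\mathbf{M}(\omega)=\mathbf{L}(\omega)\Big(1+\frac{\widehat\varpi(\omega)}{\ii\omega}\Pi\Big)\,.
\end{align*}
It extends smoothly to $\omega=0$, because $\mathbf{L}(0)\Pi=0$.

Let $\omega\neq0$ be real, and suppose that $\mathbf{L}(\omega)(\varphi,\psi)=0$. Pair the first row with $\psi$ and the second with $\varphi$, add, and take real parts. Since $\gamma_s$ is real, the diagonal terms cancel, leaving $\|b_-\psi\|^2+\|b_+\varphi\|^2=0$. The equations then give $\varphi=\psi=0$. As $\widehat\varpi$ is real, the second factor of $\mathbf{M}(\omega)$ is invertible, and its inverse has norm at most $1$.

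At $\omega=0$ we have $\mathbf{M}(0)=\mathbf{L}(0)-\ii\mathbf{L}'(0)\Pi$. Since $b_\pm\Pi=0$ there, $\Pi\mathbf{M}(0)=\Pi\gamma_s\Pi$. This is positive definite on $\mc{Y}\oplus\mc{Y}$. An element of the kernel of $\mathbf{M}(0)$ is therefore annihilated by $\Pi$, and then by $\mathbf{L}(0)$, so it vanishes.

Thus $\mathbf{M}(\omega)$ is invertible for every real $\omega$, with locally uniform bounds. Apply Proposition \ref{prop:high}(2) with $k=0$ to functions whose spectrum in $u$ lies in $|\omega|\geq\omega_0$. For large $\omega_0$ the term $\|v\|_{-4}$ is absorbed. By Plancherel's theorem, $\mathbf{L}(\omega)^{-1}$ is then uniformly bounded on $L^2$ for $|\omega|\geq\omega_0$. This proves the first estimate. The second, and smoothness, follow from ellipticity as in \eqref{eq:elliptic}.
\end{proof}

\begin{rem}
The injectivity of $\mathbf{L}(\omega)$ corresponds to the known fact that the algebraically special frequencies of Kerr \cite{Wald} are not real \cite{CTdC}.
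\end{rem}

\subsection{The non-linear map}
Let $\alpha\geq1$ be a constant, to be fixed in Proposition \ref{prop:inverse}. Put
\begin{align*}
\kappa=\alpha\eps\,,\qquad\varrho=\cosh(\kappa u)\,,\qquad|t|_k=\|\varrho t\|_{H^k}\,,\qquad X=\varrho^{-1}H^\infty\,.
\end{align*}
With $T^\eps$ as in Proposition \ref{prop:formal}, define
\begin{align}\label{eq:ansatz}
T=T^\eps+K^{-1}(t+\mc{J}t)\,,\qquad\mc{F}(t)=F(T)\,,
\end{align}
for $t\in X$ in the ball $|t|_d\leq\eps^d$, where $d=k_0+30$. The integer $d$ does not depend on the order $n$ of $T^\eps$. Constants may depend on $n$, and $\eps$ is always small in terms of $n$ and $\alpha$. Until $\alpha$ is fixed, constants depend on it only when this is indicated.

The function $\mc{J}t$ decays as $u\to+\infty$ and has a limit in $\mc{Y}$ as $u\to-\infty$. By the Young and Cauchy--Schwarz inequalities,
\begin{align}\label{eq:Hardy}
\kappa\|\varrho\,\mc{J}t\|_{L^2(u\geq0)}+\kappa^{1/2}\sup|\mc{J}t|\leq C\|\varrho\,\Pi\varpi*t\|\leq C\|\varrho t\|_{-4}\,.
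\end{align}
It follows that $(T,\gamma)$ is $(A,C\eps)$-admissible, and that $N=O(\eps)$ and $N_u=O(\eps^2)$ in $C^{k_0+10}$. We shall use two further observations.

\begin{enumerate}
\item[(i)] For $u\leq0$, the quantities $\mu-\mu_0$, $N$ and $\sigma+\eth^2G_0$ are smooth functions of $x$, of the value $\mc{J}t(u)\in\mc{Y}$, and of finite jets of $t$ and $\Pi\varpi*t$. They vanish when these jets vanish. This is Lemma \ref{lem:Kerr}, since adding an element of $\mc{Y}$ to $G$ changes neither $\sigma$ nor $\mu$.
\item[(ii)] We have
\begin{align*}
\varrho\,\mc{I}\varrho^{-1}=(1-\vartheta)\varrho\ee^{-\kappa u}\,(\kappa-\partial_u)^{-1}\,\frac{\ee^{\kappa u}}{\varrho}-\vartheta\varrho\ee^{\kappa u}\,(\kappa+\partial_u)^{-1}\,\frac{\ee^{-\kappa u}}{\varrho}\,.
\end{align*}
The four multiplying functions are bounded with all derivatives, by constants depending on $\alpha$ but not on $\eps$. In particular, $|\mc{I}f|_k\leq C_{k,\alpha}\eps^{-1}|f|_k$.
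\end{enumerate}

For $u\geq0$, inequality \eqref{eq:Hardy} controls $t+\mc{J}t$ in the weighted norm. For $u\leq0$, observation (i) supplies a decaying factor in each term of $\mc{F}$ and of its derivatives. The standard estimates for products and compositions, together with (ii), therefore show that $\mc{F}$ takes values in $X$ and that
\begin{equation}\label{eq:tameF}
\begin{gathered}
|\mc{F}(t)|_k\leq C_{k,\alpha}\eps^{-d}(1+|t|_{k+d})\,,\qquad|\mc{F}'(t)v|_0\leq C_\alpha\eps^{-d}|v|_d\,,\\
|\mc{F}(t+v)-\mc{F}(t)-\mc{F}'(t)v|_0\leq C_\alpha\eps^{-d}|v|_d^2\,,
\end{gathered}
\end{equation}
whenever $t$, and in the last estimate also $t+v$, lies in the ball. By Proposition \ref{prop:formal}(3),
\begin{align}\label{eq:residual}
|\mc{F}(0)|_0\leq C_\alpha\eps^{n+1/2}\leq\eps^n\,.
\end{align}

\subsection{The inverse}
\begin{prop}\label{prop:inverse}
If $\alpha$ is large and $\eps$ is then small enough, the map $\mc{F}'(t):X\to X$ is bijective for all $t$ in the ball, and
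\begin{align}\label{eq:tameinv}
|\mc{F}'(t)^{-1}f|_k\leq C_k\eps^{-d}\big(|f|_k+(1+|t|_{k+d})|f|_0\big)\qquad\text{for all }k\geq0\,.
\end{align}
\end{prop}

\begin{proof}
Let $\rho=\cosh(\kappa T)$. This is a CR function, and $\rho/\varrho=1+O(\kappa)$. It suffices to study the operator $\mc{A}=\rho\,\mc{F}'(t)\varrho^{-1}$ on $H^\infty$. Since $\mc{F}'(t)=\mc{L}\,T_u^{-1}(1+\mc{J})$, we can write
\begin{align*}
\mc{A}=\mc{P}\circ b+\mc{B}\,,\qquad\mc{P}=\rho\,\mc{L}\rho^{-1}\,,\qquad b=\frac{\rho}{\varrho T_u}\,,\qquad\mc{B}=\rho\,\mc{L}\,T_u^{-1}\mc{J}\varrho^{-1}\,.
\end{align*}

\emph{Step 1: the two parts of $\mc{A}$.} Because $\rho$ commutes with $\D$, formula \eqref{eq:L} and observation (ii) show that $\mc{P}$ has the form \eqref{eq:class}, with $p=\rho/\bar\rho$. The $S_i$ contain a factor $N$, so $|S_i|\leq C\eps\leq\eta_0$. The $V_i$ contain a factor $N_u/\kappa$, so their size is at most $C_\alpha\eps$. Thus $B_{k_0+5}\leq C$, and in general
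\begin{align*}
B_{k+5}\leq C_k\mathfrak{m}_k\,,\qquad\mathfrak{m}_k:=1+\eps^{-2}|t|_{k+20}\,.
\end{align*}

Next, let $Y=\mc{J}\varrho^{-1}f$. For $j\geq1$, the map $f\mapsto\varrho\,\partial_u^jY$ is smoothing. It differs from $f\mapsto\partial_u^{j-1}\Pi\varpi*f$ by a smoothing operator of size $O(\kappa)$. The differential operators that give $\delta\mu$ and $\delta\sigma$ in terms of $Y$ are $\mc{L}_{\eps u}$ and $-\D_{\eps u}^2$ up to coefficients of size $C\eps$. Here the subscript $\eps u$ means that the coefficients of the frozen operator are evaluated at $s=\eps u$.

Consider the terms in which $Y$ is not differentiated in $u$. They are absent from the frozen operators. For $u\geq0$, their weighted norm is therefore at most $C\eps\kappa^{-1}\|f\|_{-4}=C\alpha^{-1}\|f\|_{-4}$, by \eqref{eq:Hardy}. For $u\leq0$, their coefficients are bounded by jets of $t$ and $\Pi\varpi*t$, by (i). So their weighted norm is at most $C\eps^d\kappa^{-1/2}\|f\|_{-4}$. Finally, the second line of \eqref{eq:L} is an operator of size $C_\alpha\eps$ applied to $\delta\sigma$.

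The same reasoning applies after differentiation. It shows that $\mc{B}$ maps every negative Sobolev space to $H^\infty$, with
\begin{align}\label{eq:B}
\|\mc{B}f\|_{H^k}\leq C_k\mathfrak{m}_k\|f\|_{-4}\,.
\end{align}
It also shows that
\begin{align}\label{eq:compare}
\|(\mc{A}-\mathsf{M}_{\eps u})f\|_r\leq\big(C\alpha^{-1}+C_\alpha\eps\big)\|\Lambda^rf\|_{H^4}\,,\qquad r=0,-4\,.
\end{align}

\emph{Step 2: a parametrix.} Choose $\chi\in C_c^\infty(-1,1)$ so that the functions $\chi_j(u)=\chi(\sqrt\eps\,u-j)$, $j\in\Z$, satisfy $\sum\chi_j^2=1$. Put
\begin{align*}
Q=\sum_j\chi_j\,\mathsf{M}_{j\sqrt\eps}^{-1}\,\chi_j\,.
\end{align*}
By Lemma \ref{lem:frozen}, $Q$ preserves $H^\infty$, and is uniformly bounded on $W_{-4}$ and from $W_4$ to $H^4$. Near the support of $\chi_j$, the coefficients of $\mathsf{M}_{\eps u}-\mathsf{M}_{j\sqrt\eps}$ are $O(\sqrt\eps)$, and so is the commutator $[\mathsf{M}_{j\sqrt\eps},\chi_j]$. These neighbourhoods have bounded overlap. With \eqref{eq:compare} we obtain
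\begin{align}\label{eq:parametrix}
\|Q\mc{A}f-f\|_{-4}&\leq\theta\|\Lambda^{-4}f\|_{H^4}\,, & \|\mc{A}Qf-f\|&\leq\theta\|f\|_4\,,
\end{align}
where $\theta=C\alpha^{-1}+C_\alpha\sqrt\eps$. We can make $\theta$ as small as we please.

\emph{Step 3: injectivity.} Proposition \ref{prop:high}(2), \eqref{eq:elliptic} and \eqref{eq:B} give
\begin{align*}
\|\Lambda^{-4}f\|_{H^4}+\|f\|\leq C\big(\|\mc{A}f\|+\|f\|_{-4}\big)\,.
\end{align*}
The first inequality in \eqref{eq:parametrix} gives $\|f\|_{-4}\leq C\|\mc{A}f\|+\theta\|\Lambda^{-4}f\|_{H^4}$. For small $\theta$, therefore,
\begin{align}\label{eq:L2}
\|f\|\leq C\|\mc{A}f\|\,.
\end{align}
Using Proposition \ref{prop:high}(2) and \eqref{eq:B} again, we get
\begin{align*}
\|f\|_{H^k}\leq C_k\big(\|\mc{A}f\|_{H^k}+\mathfrak{m}_k\|\mc{A}f\|\big)\,.
\end{align*}
This implies \eqref{eq:tameinv} once surjectivity is known.

\emph{Step 4: surjectivity.} Suppose that $\varphi\in L^2$ annihilates $\mc{A}(H^\infty)$ under the pairing \eqref{eq:pairing}. Then $\mc{P}^t\varphi=-b^{-1}\mc{B}^t\varphi$. The right-hand side lies in $H^\infty$. By \eqref{eq:B} with $k=4$, its $L^2$-norm is at most $C\|\varphi\|_{-4}$. Proposition \ref{prop:high}, applied to $\mc{P}^t$, gives $\varphi\in H^\infty$ and $\|\varphi\|\leq C\|\varphi\|_{-4}$. On the other hand, \eqref{eq:parametrix} gives
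\begin{align*}
|[\varphi,f]|=|[\varphi,f-\mc{A}Qf]|\leq C\theta\|\varphi\|\,\|f\|_4\qquad\text{for all }f\in H^\infty\,,
\end{align*}
so $\|\varphi\|_{-4}\leq C\theta\|\varphi\|$. For small $\theta$ we conclude that $\varphi=0$.

Thus $\mc{A}(H^\infty)$ is dense in $L^2$. Given $h\in H^\infty$, choose $f_j\in H^\infty$ with $\mc{A}f_j\to h$ in $L^2$. By \eqref{eq:L2}, the $f_j$ converge in $L^2$ to some $f$. Then $\mc{P}(bf)=h-\mc{B}f\in H^\infty$, and $f\in H^\infty$ by Proposition \ref{prop:high}(1).
\end{proof}

\section{Existence and asymptotics}\label{sec:existence}

We can now prove the main theorem, and then determine which Kerr metrics the resulting spacetimes connect. Metrics of the form \eqref{eq:metric} are compared through their functions $(L,\Psi)$.

\subsection{The main theorem}
\begin{thm}\label{thm:main}
Let $m_+>0$ and $a_+\in\R^3\setminus\{0\}$. Let $\Phi_0\in C_c^\infty(\R\times S^2)$ be non-negative, with $\int\Phi_0(\tau,x)\,\dd\tau>0$ for all $x$. For every sufficiently small $\eps>0$ there is a smooth solution $(L,\Psi)$ of \eqref{eq:reduced} on $\R\times S^2$ with the following properties.
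\begin{enumerate}
\item The metric \eqref{eq:metric} is everywhere of Petrov type II or D. It has a smooth null infinity $\R\times S^2$, and its congruence twists away from a smooth hypersurface.
\item Its Ricci tensor is given by \eqref{eq:Ricci}, with
\begin{align*}
\Phi(U,x)=\eps\,(1-e(x))\,\Phi_0(\eps U,x)\,,\qquad0\leq e\leq C\eps\,.
\end{align*}
In every direction, $\int(\Phi+|N|^2)\,\dd U=\int\Phi_0\,\dd\tau$.
\item As $U\to+\infty$, it converges exponentially, with all derivatives, to the Kerr metric with parameters $(m_+,a_+)$. As $U\to-\infty$, after a BMS transformation, it converges in the same way to a Kerr metric with non-zero spin. In the original frame this limit has four-momentum
\begin{align*}
(m_+,0)+\int\av{\Phi_0\,(1,x)}\,\dd\tau\,.
\end{align*}
\item Near each cut $\eps U=\Xi(s)$, on a unit interval of time and after a BMS transformation, it is $O(\eps)$-close in every $C^k$ to a Kerr metric, uniformly in $s$. The mass of this Kerr metric is $|K(s)|^{-3}$. Its Kerr parameter is the length of the component orthogonal to $K(s)$ of the solution $y(s)$ of \eqref{eq:spin}.
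\end{enumerate}
If the data vary in a compact smooth family with the same world line $\Xi$, then $\eps$ can be chosen uniformly, and the solution and its limits depend continuously on the parameter.
\end{thm}

\begin{proof}
Take $n=100d$ in Proposition \ref{prop:formal}, and fix $\alpha$ as in Proposition \ref{prop:inverse}. The estimates \eqref{eq:tameF}, \eqref{eq:residual} and \eqref{eq:tameinv} are the hypotheses of Lemma \ref{lem:NM}. For small $\eps$, that lemma provides $t\in X$ with $\mc{F}(t)=0$ and $|t|_k\leq C_k\eps^{40d}$ for every $k$. Define $T$ by \eqref{eq:ansatz}, and $(L,\Psi)$ by \eqref{eq:potential} in the original coordinates $(U,x)$.

Lemma \ref{lem:Phi} gives \eqref{eq:reduced} and the formula for $\Phi$. The news of $T^\eps$ is $O(\eps)$ and is supported in an interval of length $O(\eps^{-1})$. By observation (i), the correction to it is negligible in the weighted norms. Hence $0\leq e\leq C\eps$, and in particular $\Phi\geq0$. This proves (2).

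Since $T_u=1+O(\eps)$, the function $\Psi$ has no zeros. Admissibility shows that $\Sigma$ vanishes transversally. So (1) follows from Theorem \ref{thm:reduced} and the discussion after it.

As $u\to+\infty$, the function $t+\mc{J}t$ and all its derivatives are $O(\ee^{-\kappa u})$. As $u\to-\infty$, they differ by $O(\ee^{-\kappa|u|})$ from those of the fixed element $-\Pi\int_\R t\,\dd u$ of $\mc{Y}$. On both half-lines, $U$ equals $Ku$ plus an element of $\mc{Y}_\R$. Thus Proposition \ref{prop:formal}(1) and Lemma \ref{lem:Kerr} identify the two limits as Kerr metrics. The spin in the past is non-zero for small $\eps$, by Proposition \ref{prop:formal}(2). By \eqref{eq:F}, $\mu$ tends to $m_++\int\Phi_0\,\dd\tau$ in the past, which gives the four-momentum. This proves (3).

Finally, fix $s$. For bounded $u-s/\eps$ we have, in every $C^k$,
\begin{align*}
T&=u+G_0(s,\cdot)/K(s,\cdot)+O(\eps)\,, & U-\eps^{-1}\Xi(s)&=K(s,\cdot)(u-s/\eps)+O(\eps)\,.
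\end{align*}
So (4) follows from Lemma \ref{lem:Kerr}. All estimates are uniform in a compact family of data, and the last assertion is part of Lemma \ref{lem:NM}.
\end{proof}

\subsection{Evolution of mass and spin}
Suppose that the burst causes no recoil, that is, $\av{\Phi_0(\tau,\cdot)\,x}=0$ for all $\tau$. Then $\Xi=\tau$ and $K=m^{-1/3}$ are constant on the sphere, and $y=a\cdot x$. Equations \eqref{eq:worldline} and \eqref{eq:spin} become
\begin{align}\label{eq:laws}
\frac{\dd m}{\dd\tau}&=-\av{\Phi_0}\,, & m\frac{\dd a}{\dd\tau}&=\av{\Phi_0\,(a\cdot x)\,x}\,.
\end{align}

\begin{cor}\label{cor:Vaidya}
Let $m(\tau)$ be a smooth, positive, non-increasing and non-constant function, whose derivative has compact support. Let $a_+\neq0$. For small $\eps$ there is a metric as in Theorem \ref{thm:main} with $\Phi=-\eps(1-e)\,m'(\eps U)$. Up to errors $O(\eps)$, its mass at time $U$ is $m(\eps U)$, and its spin per unit mass is $a_+\,(m(+\infty)/m(\eps U))^{1/3}$.
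\end{cor}

\begin{proof}
Take $\Phi_0=-m'$, and use $\av{x_ix_j}=\frac13\delta_{ij}$ in \eqref{eq:laws}.
\end{proof}

\begin{cor}\label{cor:connect}
Let $m_\pm$ and $a_\pm$ be positive numbers with $a_-<a_+$ and $m_+a_+<m_-a_-$. There is an algebraically special pure radiation metric with smooth null infinity $\R\times S^2$ and compactly supported $\Phi\geq0$, which converges exponentially to the Kerr metrics with parameters $(m_\pm,a_\pm)$ as $U\to\pm\infty$.
\end{cor}

\begin{proof}
The hypotheses say that $m_+<m_-$ and that $a_-=a_+(m_+/m_-)^{\nu_0}$ for some $\nu_0\in(0,1)$. Choose a mass function $m(\tau)$ as in Corollary \ref{cor:Vaidya}, with limits $m_\pm$. For $\nu$ in a small closed interval centred at $\nu_0$, choose a smooth family of positive even functions $w_\nu(x_3)$ with $\av{w_\nu}=1$ and $\av{w_\nu x_3^2}=\nu$.

Apply Theorem \ref{thm:main} to $\Phi_0=-m'w_\nu$, with final spin along the third axis. The initial mass is exactly $m_-$. By \eqref{eq:laws}, $|a|m^\nu$ is constant. So the initial Kerr parameter is a continuous function of $\nu$, equal to $a_+(m_+/m_-)^\nu+O(\eps)$ uniformly. For small $\eps$ it takes the value $a_-$, by the intermediate value theorem.
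\end{proof}

\begin{rem}
Let $\theta$ be the angle between $x$ and $a$. Then \eqref{eq:laws} gives
\begin{align*}
m\frac{\dd|a|}{\dd\tau}&=|a|\av{\Phi_0\cos^2\theta}\,, & \frac{\dd(m|a|)}{\dd\tau}&=-|a|\av{\Phi_0\sin^2\theta}\,.
\end{align*}
The second formula expresses that a principal null ray of Kerr carries angular momentum $|a|\sin^2\theta$ per unit energy. Both inequalities in Corollary \ref{cor:connect} are thus necessary for bursts without recoil in the limit $\eps\to0$. We do not know whether they are necessary for rapid bursts.
\end{rem}

\begin{rem}
Reversing the time orientation turns these metrics into models of accretion, starting from the Kerr metric $(m_+,a_+)$. Suppose that there is no recoil and that $|a_+|<m_+$. Then $|a|<m$ throughout, by the previous remark. In a Kerr metric with $|a|<m$, the hypersurface $r=m$ is spacelike. By Theorem \ref{thm:main}(4), so is the hypersurface $r=m(\eps U)$ when $\eps$ is small, and future-directed causal curves cross it only inwards. The spacetime is therefore a rotating black hole that absorbs an arbitrarily large prescribed amount of null dust.
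\end{rem}

\appendix

\section{The iteration}\label{app:NM}

The following is a Nash--Moser argument in the style of Saint Raymond \cite{SR}. As in \cite{TZ}, a polynomial loss in a small parameter is compensated by an accurate approximate solution. We include the proof to make the dependence on $\eps$ explicit.

\begin{lem}\label{lem:NM}
Suppose that \eqref{eq:tameF} and \eqref{eq:tameinv} hold in the ball $|t|_d\leq\eps^d$, with constants independent of $\eps$, and that $|\mc{F}(0)|_0\leq\eps^{100d}$. Then for small $\eps$ there is $t\in X$ with $\mc{F}(t)=0$ and $|t|_k\leq C_k\eps^{40d}$ for all $k$. If $\mc{F}$ and $\mc{F}'$ are jointly continuous in $t$ and an additional parameter, and the hypotheses hold uniformly, then $t$ depends continuously on that parameter.
\end{lem}

\begin{proof}
Define the Sobolev norms by powers of $(1-\partial_u^2-\Delta)^{1/2}$. Let $\mathsf{S}_\theta$ be the spectral projection of this operator onto $[0,\theta]$, conjugated by $\varrho$. For $k\geq l$,
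\begin{align*}
|\mathsf{S}_\theta v|_k&\leq\theta^{k-l}|v|_l\,, & |v-\mathsf{S}_\theta v|_l&\leq\theta^{l-k}|v|_k\,.
\end{align*}
Put $\theta_j=\eps^{-(5/4)^j}$, so that $\eps^{-1}\leq\theta_j$ and $\theta_0\cdots\theta_{j-1}\leq\theta_j^4$. Starting from $t_0=0$, set
\begin{align*}
v_j&=-\mc{F}'(t_j)^{-1}\mc{F}(t_j)\,, & t_{j+1}&=t_j+\mathsf{S}_{\theta_j}v_j\,.
\end{align*}
We prove by induction that $t_j$ lies in the ball and that $|\mc{F}(t_j)|_0\leq\theta_j^{-100d}$.

Assume this up to the index $j$. Then
\begin{align*}
|v_j|_0&\leq C\theta_j^{-99d}\,, & |\mathsf{S}_{\theta_j}v_j|_d&\leq C\theta_j^{-98d}\,.
\end{align*}
Summing these bounds shows that $t_{j+1}$ lies in the ball. For every $k$, the hypotheses give
\begin{align*}
|v_j|_k&\leq C_k\theta_j^{2d}(1+|t_j|_{k+2d})\,, & 1+|t_{j+1}|_{k+2d}&\leq C_k\theta_j^{4d}(1+|t_j|_{k+2d})\,.
\end{align*}
Iterating the second inequality yields $1+|t_j|_{k+2d}\leq C_k^j\theta_j^{16d}\leq C_k'\theta_j^{17d}$, with $C_k'$ independent of $j$ and of $\eps\leq\frac12$. Hence $|v_j|_k\leq C_k\theta_j^{19d}$ for every $k$. Taylor's formula now gives
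\begin{align*}
|\mc{F}(t_{j+1})|_0\leq C\theta_j^d\big(|\mathsf{S}_{\theta_j}v_j|_d^2+|v_j-\mathsf{S}_{\theta_j}v_j|_d\big)\leq C\theta_j^{-195d}+C_k\theta_j^{21d-k}\,.
\end{align*}
With $k=150d$ and $\eps$ small, this is at most $\theta_j^{-125d}=\theta_{j+1}^{-100d}$. The induction is complete.

By interpolation, $|v_j|_k\leq|v_j|_0^{1/2}|v_j|_{2k}^{1/2}\leq C_k\theta_j^{-40d}$ for every $k$. So the $t_j$ converge in $X$ to a zero of $\mc{F}$ with the stated bounds. In the presence of a parameter, the inverse of $\mc{F}'$ depends continuously on it, by \eqref{eq:tameinv} and the resolvent identity. Each $t_j$ is then continuous in the parameter, and the convergence is uniform.
\end{proof}

\end{document}
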